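# The Kernel Converse for Symmetry Breaking, One Channel Use at a Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The kernel converse of Zhang, Combes and Yang is a single-letter lower bound on the probability that $J$ identical users of a memoryless multiway channel fail to choose distinct identifiers. We give a short proof of the full theorem, for every number of selected users, every Rényi order and both classes of admissible kernels. We raise the error probability of deterministic strategies to a fractional power before averaging over the private randomness. Hölder's inequality then shows that deleting the first channel use multiplies the optimal value of this average by at most a constant, and with no channel use left the task is the birthday problem. No reference law on trajectories is constructed. The same step compares the optimal error probabilities at consecutive blocklengths, which sharpens two results on the bandit channel.

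## I. Introduction

Users that run the same program can take distinct roles only by exploiting their private randomness and what the channel shows them. Zhang, Combes and Yang [1] asked how quickly the probability of failing at this task can decrease with the number $n$ of channel uses. Their main converse [1, Th. 1] states that every protocol fails with probability at least $\gamma^{b}K^n$. Here $\gamma$ is a birthday probability, $b$ depends on a Rényi order, and $K$ is computed from one use of the channel and an auxiliary kernel.

The proof in [1] builds from the kernel a reference law on complete $n$-step trajectories. It then makes three passes through time. The first shows that some of the users are conditionally i.i.d. under the reference, the second bounds its normalizing constant, and the third bounds a moment of its likelihood ratio. A Rényi change of measure combines the three.

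In this paper, we replace that construction by one inequality between blocklengths $n$ and $n-1$. The obstacle to such an induction is that a change of measure raises the error probability to the power $b$, a loss that cannot be paid at every step. We avoid it by inducting on the mean of $F^{1/b}$, where $F$ is the error probability given the private seeds. For this quantity the one-step change of measure is a linear inequality, and it can be iterated.

### A. Related Work

The model, the admissible kernels and the theorem are due to [1], and we know of no proof other than the one given there. We keep three of its ingredients: the birthday bound, Hölder's inequality, and the one-step mass computation (10) below, which appears in [1, App. A]. Rényi changes of measure are standard in channel coding [2].

Deleting one round of a protocol until none remains is known as round elimination, in distributed computing [3] and in communication complexity [4]. Our argument is closest in form to the self-reductions of Khoury and Schild [5] and of Balliu *et al.* [6], which keep the task fixed and control the growth of its error per round. Those works concern graph problems in the LOCAL model.

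For two-party contention resolution, Wang [7] shows that an optimal protocol may restart after a collision. For symmetric rendezvous, Weber [8] writes the cost as a recursively defined quadratic form in the common law of the players' deterministic strategies, as we do with a form of degree $m$. Describing strategies by trees is customary in decentralized control [9].

### B. Contributions

1. *A short proof.* The kernel converse (Theorem 1) follows from the birthday bound (Lemma 1) and one elimination step (Lemma 2). We use no result of [1]. The reference law, its latent variable, its normalizing constant and its likelihood ratio are all dispensed with.
2. *Consecutive blocklengths.* When all users are selected and the order is infinite, the elimination step applies to the optimal error probability itself (Corollary 2). On the bandit channel, this shows that one normalized error probability converges. We also observe that the converse is attained exactly in another case (Proposition 1).

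Section II fixes the model and Section III contains the proof. Section IV treats the bandit channel, and Section V concludes.

## II. The Symmetry-Breaking Problem

### A. Channel and Protocols

Write $[J]=\{1,\dots,J\}$. The alphabets $\mathcal X$ and $\mathcal Y$ are finite, and $P(y_{[J]}\mid x_{[J]})$ is a channel from $\mathcal X^J$ to $\mathcal Y^J$. No symmetry of $P$ is needed.

**Definition 1 (Protocol).** The users share a random variable $C$ and hold i.i.d. seeds $S_1,\dots,S_J$ independent of $C$. An $n$-round protocol consists of the laws of these variables and of maps $f_1,\dots,f_n,g_n$ common to all users. User $j$ sends $X_j[i]=f_i(C,S_j,Y_j^{i-1})$ at time $i$, and finally outputs $Z_j=g_n(C,S_j,Y_j^n)\in[J]$. Given $C$, the seeds and the past, $Y_{[J]}[i]$ has law $P(\cdot\mid X_{[J]}[i])$.

Let $P_{\mathrm b}^{(n)}$ be the probability that $Z_1,\dots,Z_J$ are not all distinct, and let $\epsilon_n^\star$ be its infimum over protocols. We allow $n=0$.

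### B. The Birthday Bound

For $2\le m\le J$, put
$$\gamma_{m,J}:=1-\frac{J(J-1)\cdots(J-m+1)}{J^m}.$$
The next fact is a case of Maclaurin's inequality [10, Th. 52]. We recall the classical smoothing proof.

**Lemma 1 (Birthday bound).** *Among $m$ i.i.d. draws from any law $p$ on $[J]$, two coincide with probability at least $\gamma_{m,J}$.*

*Proof.* The draws are distinct with probability $m!\sum_{|S|=m}\prod_{z\in S}p_z$. Among the laws that maximize this probability, choose one that minimizes $\sum_z p_z^2$. As a function of two coordinates, the probability has the form $A+A'(p_z+p_{z'})+A''p_zp_{z'}$ with $A''\ge0$. Replacing two unequal coordinates by their mean would not decrease it, and would decrease $\sum_zp_z^2$. Hence the chosen law is uniform. ∎

## III. The Converse by Round Elimination

### A. Admissible Kernels

We first recall the definitions of [1]. Fix $2\le m\le J$ and call users $1,\dots,m$ *selected*. Split the inputs and outputs as $x_{[J]}=(\mathbf x,u)$ and $y_{[J]}=(\mathbf y,v)$, where $\mathbf x\in\mathcal X^m$ and $\mathbf y\in\mathcal Y^m$ belong to the selected users.

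**Definition 2 (Admissible kernel).** Let
$$B(\mathbf y,v\mid\mathbf x,u)=\sum_{r}\Bigl[\prod_{j=1}^m a_r(x_j,y_j)\Bigr]c_r(v\mid\mathbf x,u,\mathbf y)\tag{1}$$
be a finite sum with nonnegative factors, such that $B=0$ wherever $P=0$. The kernel $B$ is *admissible* if one of the following holds.

- **(I)** Every $c_r$ is a function $c_r(u,v)$ of $u$ and $v$ only. We then put $C_r(u):=\sum_vc_r(u,v)$.
- **(N)** Every $c_r$ sums to one over $v$, for all $\mathbf x,u,\mathbf y$. We then put $C_r(u):=1$.

As in [1], a sum in (N) that depends only on $r$ is absorbed into $a_r$. For $m=J$, the tuples $u$ and $v$ are empty and $c_r=1$.

The persistence coefficient of $B$ is
$$\kappa:=\min_{p,\,u}\ \sum_r\Bigl[\sum_{x,y}p(x)\,a_r(x,y)\Bigr]^mC_r(u),\tag{2}$$
where $p$ ranges over the laws on $\mathcal X$ and $u$ over $\mathcal X^{J-m}$. We assume $\kappa>0$, so that $B\neq0$. For $1<\alpha<\infty$, define
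$$\Psi:=\max_{x_{[J]}}\sum_{y_{[J]}:\,P>0}B(y_{[J]}\mid x_{[J]})^\alpha P(y_{[J]}\mid x_{[J]})^{1-\alpha},\qquad K_{\alpha,m}(B;P):=\Bigl(\frac{\kappa^\alpha}{\Psi}\Bigr)^{\frac1{\alpha-1}},$$
and $b_\alpha:=\alpha/(\alpha-1)$. For $\alpha=\infty$, let $\rho$ be the maximum of $B/P$ over the support of $B$, and put $K_{\infty,m}(B;P):=\kappa/\rho$ and $b_\infty:=1$.

To treat all orders together, set $\theta:=1/b_\alpha\in(0,1]$. Set $\lambda:=\Psi^{1/\alpha}$ for finite $\alpha$, and $\lambda:=\rho$ for $\alpha=\infty$. Then $\lambda>0$ and
$$K_{\alpha,m}(B;P)=(\kappa/\lambda)^{1/\theta}.\tag{3}$$

### B. Strategy Trees

A deterministic $n$-round strategy for one user is a *tree* in a finite set $\mathcal T_n$. We take $\mathcal T_0:=[J]$. For $n\ge1$, a tree $t\in\mathcal T_n$ consists of a first input $\chi(t)\in\mathcal X$ and, for each output $y\in\mathcal Y$, a continuation $t^y\in\mathcal T_{n-1}$. On tuples of trees, both operations act coordinatewise.

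Let $F_n(\mathbf t,w)$ be the error probability when the selected users follow $\mathbf t\in\mathcal T_n^m$ and the others follow $w\in\mathcal T_n^{J-m}$. Thus $F_0$ is the indicator of a repeated identifier. Conditioning on the first outputs gives
$$F_n(\mathbf t,w)=\sum_{\mathbf y,v}P\bigl(\mathbf y,v\mid\chi(\mathbf t),\chi(w)\bigr)\,F_{n-1}(\mathbf t^{\mathbf y},w^v).\tag{4}$$

For a weight $\nu:\mathcal T_n\to[0,\infty)$ and a function $H$ on $\mathcal T_n^m$, write
$$|\nu|:=\sum_t\nu(t),\qquad\langle\nu,H\rangle:=\sum_{\mathbf t}\nu(t_1)\cdots\nu(t_m)\,H(\mathbf t).$$
Put $G_n:=F_n^{\theta}$ and $\underline G_n(\mathbf t):=\min_wG_n(\mathbf t,w)$. The quantity on which we induct is
$$e_n:=\begin{cases}\displaystyle\min_{|\nu|=1}\ \min_w\ \langle\nu,G_n(\cdot,w)\rangle&\text{under (I)},\\[2mm]\displaystyle\min_{|\nu|=1}\ \langle\nu,\underline G_n\rangle&\text{under (N)}.\end{cases}\tag{5}$$
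If both conditions hold, fix either one. In words, the selected users draw their trees i.i.d., and the other users choose the best trees, before the draw under (I) and after it under (N). By homogeneity, the bracket in (5) is at least $e_n|\nu|^m$ for an arbitrary weight $\nu$.

### C. Eliminating One Channel Use

**Lemma 2 (Round elimination).** *For every $n\ge1$, we have $\lambda\,e_n\ge\kappa\,e_{n-1}$.*

*Proof.* Fix the inputs, and let $h\ge0$ be a function of the outputs. Summing over the outputs with $P>0$, which include those with $B>0$, we have
$$\sum Bh^\theta=\sum\bigl(BP^{-\theta}\bigr)(Ph)^\theta\le\lambda\Bigl(\sum Ph\Bigr)^\theta.\tag{6}$$
For finite $\alpha$ this is Hölder's inequality, since $1/\alpha+\theta=1$ and $\alpha\theta=\alpha-1$. For $\alpha=\infty$ it follows from $B\le\lambda P$. Apply (6) to the right-hand side of (4), and expand $B$ by (1). With $u:=\chi(w)$, we obtain
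$$\lambda\,G_n(\mathbf t,w)\ge\sum_{r,\mathbf y}\Bigl[\prod_{j=1}^ma_r(\chi(t_j),y_j)\Bigr]\sum_vc_r(v\mid\chi(\mathbf t),u,\mathbf y)\,G_{n-1}(\mathbf t^{\mathbf y},w^v).\tag{7}$$

Now let $\nu$ be a law on $\mathcal T_n$. For each $r$, define a weight on $\mathcal T_{n-1}$ by
$$\nu_r(s):=\sum_{(t,y):\ t^y=s}\nu(t)\,a_r(\chi(t),y).\tag{8}$$
Grouping the pairs $(t_j,y_j)$ by their continuations shows that, for every function $H$ on $\mathcal T_{n-1}^m$,
$$\sum_{\mathbf t,\mathbf y}\Bigl[\prod_{j=1}^m\nu(t_j)\,a_r(\chi(t_j),y_j)\Bigr]H(\mathbf t^{\mathbf y})=\langle\nu_r,H\rangle.\tag{9}$$
Also $|\nu_r|=\sum_{x,y}p(x)a_r(x,y)$, where $p$ is the law of $\chi(t)$ under $\nu$. Hence, by (2),
$$\sum_r|\nu_r|^m\,C_r(u)\ge\kappa\qquad\text{for every }u.\tag{10}$$

*Under (I).* Fix $w$ and average (7) over $\mathbf t$. The factor $c_r$ does not involve $(\mathbf t,\mathbf y)$, so (9), (5) and (10) give in turn
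$$\lambda\langle\nu,G_n(\cdot,w)\rangle\ge\sum_{r,v}c_r(u,v)\,\langle\nu_r,G_{n-1}(\cdot,w^v)\rangle\ge e_{n-1}\sum_r|\nu_r|^mC_r(u)\ge\kappa\,e_{n-1}.$$

*Under (N).* The sum over $v$ in (7) is a convex combination, so it is at least $\underline G_{n-1}(\mathbf t^{\mathbf y})$. The resulting lower bound does not depend on $w$, and therefore holds for $\lambda\underline G_n(\mathbf t)$. Averaging over $\mathbf t$ and using (9), (5) and (10) again,
$$\lambda\langle\nu,\underline G_n\rangle\ge\sum_r\langle\nu_r,\underline G_{n-1}\rangle\ge e_{n-1}\sum_r|\nu_r|^m\ge\kappa\,e_{n-1}.$$

Minimizing the left-hand sides proves the lemma. ∎

### D. The Kernel Converse

**Theorem 1 (Kernel converse, [1, Th. 1]).** *Let $2\le m\le J$ and $\alpha\in(1,\infty]$, and let $B$ be admissible with $\kappa>0$. Every $n$-round protocol satisfies*
$$P_{\mathrm b}^{(n)}\ge\gamma_{m,J}^{\,b_\alpha}\,K_{\alpha,m}(B;P)^n.$$

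*Proof.* For every $w$, we have $G_0(\mathbf t,w)=1$ whenever $\mathbf t$ has a repeated entry. Lemma 1 therefore gives $e_0\ge\gamma_{m,J}$, and Lemma 2 gives $e_n\ge\gamma_{m,J}(\kappa/\lambda)^n$.

Condition on $C$. Each seed then determines a tree, and the $J$ trees $(\mathbf T,W)$ are i.i.d. In particular $W$ is independent of $\mathbf T$, so that $\mathbb E\,G_n(\mathbf T,W)\ge e_n$ in both cases of (5). By Jensen's inequality and (3), the conditional error probability is
$$\mathbb E\,F_n(\mathbf T,W)\ge\bigl(\mathbb E\,G_n(\mathbf T,W)\bigr)^{1/\theta}\ge e_n^{1/\theta}\ge\gamma_{m,J}^{\,b_\alpha}K_{\alpha,m}(B;P)^n.$$
Averaging over $C$ completes the proof. ∎

Optimizing over the parameters recovers [1, Cor. 1].

**Corollary 1 (Optimized converse).** *With the supremum and the infimum taken over all $(m,\alpha,B)$ allowed in Theorem 1,*
$$\epsilon_n^\star\ge\sup\ \gamma_{m,J}^{\,b_\alpha}K_{\alpha,m}(B;P)^n,\qquad\limsup_{n\to\infty}-\tfrac1n\log\epsilon_n^\star\le\inf\bigl[-\log K_{\alpha,m}(B;P)\bigr].$$

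**Remark 1 (Other tasks).** Lemma 2 uses nothing about $F_0$ except its nonnegativity. Suppose that the outputs lie in $[d]$, and that success requires exactly $N_l$ users to output $l$, for each $l\in[d]$. Take $\mathcal T_0=[d]$, and let $F_0$ be the indicator of failure. Then $e_0$ is at least the minimum, over laws on $[d]$, of the probability that some $l$ occurs more than $N_l$ times in $m$ i.i.d. draws. Theorem 1 thus holds with this minimum in place of $\gamma_{m,J}$. This is the population converse [1, Prop. 2], which includes leader election.

The elimination step also gives a statement that is not in [1].

**Corollary 2 (Consecutive blocklengths).** *If $B$ is admissible with $m=J$ and $\kappa>0$, then $\epsilon_n^\star\ge K_{\infty,J}(B;P)\,\epsilon_{n-1}^\star$ for every $n\ge1$.*

*Proof.* For $m=J$ and $\alpha=\infty$, we have $e_n=\min_{|\nu|=1}\langle\nu,F_n\rangle$. Given $C$, every protocol is a law on trees. Conversely, every law on trees is a protocol whose seed is the tree. Hence $e_n=\epsilon_n^\star$, and Lemma 2 applies. ∎

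## IV. Application: The Bandit Channel

Take two users and two arms, $\mathcal X=\{1,2\}$, on the bandit channel of [11]. Users on the same arm both observe $0$. Otherwise they observe independent Bernoulli rewards, of mean $\mu_x$ on arm $x$.

We use the common-output kernel of [1, Sec. VI-B], which equals $P$ at the output $(0,0)$ and vanishes elsewhere. It has the form (1), with $m=J=2$ and the three components
$$a_0(x,y)=(1-\mu_x)\mathbf 1\{y=0\},\qquad a_k(x,y)=\sqrt{1-(1-\mu_k)^2}\ \mathbf 1\{x=k,\ y=0\},\quad k=1,2.$$
Put $q:=1-(1-\mu_1)(1-\mu_2)$. Then $\rho=1$, and
$$K_{\infty,2}(B;P)=\kappa=\min_{0\le p\le1}\bigl[1-2p(1-p)q\bigr]=1-q/2.$$
In the two cases below, [1] determines $\epsilon_n^\star$ within a factor of two.

**Proposition 1 (Two arms).**

1. *If $\mu_1=\mu_2=1$, then $\epsilon_n^\star=2^{-n-1}$, so that Theorem 1 is attained for every $n$.*
2. *If $\mu_2=0$, then $\epsilon_n^\star/(1-\mu_1/2)^n$ is nondecreasing in $n$ and converges to a limit in $[\frac12,1]$.*

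*Proof.* Theorem 1 gives $\epsilon_n^\star\ge\frac12\kappa^n$, and Corollary 2 shows that $\epsilon_n^\star/\kappa^n$ is nondecreasing. For the upper bounds we use musical chairs [12], as in [1]: a user draws uniform arms until its first reward, and then stays on that arm.

In case 1, both users are first rewarded at the same time, on distinct arms, and each outputs its arm. With probability $2^{-n}$ no reward occurs. Each user then outputs a fresh uniform identifier, so that the error probability is $2^{-n-1}$.

In case 2, a user outputs $1$ if it has been rewarded, and $2$ otherwise. The first user to be rewarded blocks arm $1$, so that at most one user is ever rewarded. An error occurs exactly when neither is, which has probability $(1-\mu_1/2)^n$. ∎

## V. Conclusion

The kernel converse of [1] follows from a comparison of two consecutive blocklengths, once the fractional power of the error probability is placed inside the average over the seeds. The two admissibility conditions differ only in whether the unselected users choose their trees before or after the selected users draw theirs.

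We leave two questions open.

- *Consecutive blocklengths.* For $m<J$ or finite $\alpha$, Lemma 2 controls $e_n$ rather than $\epsilon_n^\star$. We do not know how far Corollary 2 extends to these cases.
- *The exact constant.* We have not determined the limit in the second case of Proposition 1.
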